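\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}
\newtheorem{Setup}[Thm]{Setting}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ratmap}{\dashrightarrow}
\newcommand{\eps}{\varepsilon}

\title[Conic bundles over projective spaces]{The sharp bound for birational superrigidity of conic bundles over projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

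\begin{document}

\begin{abstract}
We determine the optimal form of Sarkisov's theorem for conic bundles over $\mbP^n$ for every $n \ge 3$.
A standard conic bundle whose discriminant has degree at least $4n+1$ is birationally superrigid, while in degree $4n$ there is one with a second Mori fiber structure.
\end{abstract}

\maketitle

\section{Introduction}

Sarkisov \cite{S1,S2} proved that a standard conic bundle $X \to S$ with discriminant $\Delta$ has only one conic bundle structure if $|4K_S+\Delta| \ne \emptyset$.
His theorem holds in every dimension, and its proof excludes all other Mori fiber structures as well (see \cite{Corti,Pukh,Prok}).

\begin{Def}
Let $X \to S$ and $X' \to S'$ be Mori fiber spaces.
A birational map $X \ratmap X'$ is {\it square} if it covers a birational map $S \ratmap S'$ and is an isomorphism on generic fibers.
We call $X \to S$ {\it birationally superrigid} if every birational map from $X$ to a Mori fiber space is square.
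\end{Def}

For $S = \mbP^n$, Sarkisov's condition reads $\deg \Delta \ge 4n+4$.
It is used through the formula $\pi_* K_X^2 \equiv -(4K_S+\Delta)$, where $\pi$ is the projection, and this argument gives nothing in smaller degree.
Brown, Corti and Zucconi \cite{BCZ}, working with threefolds, raised the problem of replacing such criteria by optimal ones.
They proposed to test whether $-K_X$ lies in the interior of the mobile cone, and they conjectured that over $\mbP^2$ rigidity begins below Sarkisov's value $12$ \cite[Conjecture 18]{BCZ}.
For $n \ge 3$ we know of no earlier improvement of the bound $4n+4$.
We find the optimal bound for all these $n$.

\begin{Thm} \label{main}
Let $n \ge 3$ and let $X \to \mbP^n$ be a conic bundle with discriminant $\Delta$.
Assume that it is standard, or that $\Delta$ is normal with canonical singularities.
If $\deg \Delta \ge 4n+1$, then $X \to \mbP^n$ is birationally superrigid.
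\end{Thm}

\begin{Cor} \label{cor}
Under the assumptions of Theorem \ref{main}, $X$ is nonrational.
The group $\operatorname{Bir}(X)$ is an extension of the stabilizer in $\operatorname{PGL}_{n+1}(\mbC)$ of the Brauer class of the generic fiber by the automorphism group of that fiber.
\end{Cor}

\begin{Thm} \label{sharp}
For every $n \ge 3$ there is a standard conic bundle over $\mbP^n$ with $\deg \Delta = 4n$ which is also a Mori fiber space over $\mbP^1$.
\end{Thm}

No generality is assumed in Theorem \ref{main}.
The assumption $n \ge 3$ cannot be dropped: over $\mbP^2$ there are non-square birational automorphisms when $\deg \Delta = 9$ (Remark \ref{plane}).

A non-square link may start from any fiberwise model of $X$, and these models are unbounded.
We therefore work with the rank three sheaf $\pi_* \mcO(-K)$ of an arbitrary model.
On a general plane, the test class method of Corti, Pukhlikov and Reid \cite[Section 5.2]{CPR} bounds its second Chern class from above, and Bogomolov's inequality bounds it from below.
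Further test classes leave only one bundle.
It is the one responsible for the failure over $\mbP^2$, and we exclude it by restricting to $\mbP^3$.

\section{Notation and conventions}

The ground field is $\mbC$.
Mori fiber spaces are projective, $\mbQ$-factorial and terminal.
A {\it conic bundle} is a Mori fiber space $\pi \colon X \to S$ of relative dimension one.
It is {\it standard} if $X$ and $S$ are nonsingular and $\pi$ is flat.
We write $\alpha \in \operatorname{Br} \mbC(S)$ for the class of the generic fiber.
Outside a subset of codimension two in $S$, every conic bundle is a nonsingular family of plane conics.
Its discriminant $\Delta$ is reduced and equals the ramification divisor of $\alpha$, and the preimage of each component of $\Delta$ is irreducible (see \cite{S2,Prok}).

The bundle $\mbP(E)$ parametrizes rank one quotients of $E$.
The letter $H$ denotes the hyperplane class of the base and all its pullbacks.
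A {\it mobile system} $M$ is a positive rational multiple of a linear system without fixed components.
Its multiplicities are those of a general member, and $M^2$ is the effective cycle cut out by two general members.
On a normal surface we use Mumford's intersection numbers.

\section{Preliminaries}

\subsection{A condition on the discriminant}

For an exceptional prime divisor $F$ over $\mbP^n$, let $a_F$ be its discrepancy.
Put $e_F = 1$ if $\alpha$ is ramified along $F$, and $e_F = 0$ otherwise.

\begin{Cond} \label{cond}
We have $\mult_F \Delta \le a_F + e_F$ for every such $F$.
\end{Cond}

This condition depends only on $\alpha$, and it implies that $(\mbP^n,\Delta)$ is log canonical.

\begin{Lem} \label{condholds}
The conic bundles in Theorem \ref{main} satisfy Condition \ref{cond}.
\end{Lem}

\begin{proof}
Where $\Delta$ is normal and canonical, the pair $(\mbP^n,\Delta)$ is plt by inversion of adjunction.
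Its discrepancies are integers, so $\mult_F \Delta \le a_F$.

Let $X$ be standard.
Then $\Delta$ is nonsingular where the fiber has rank two.
At a point of rank one, $X$ has an analytic equation $y_0^2 + \varphi(y_1,y_2) = 0$, where $\varphi = \sum x_i Q_i$ and the binary quadrics $Q_i$ have no common zero at the origin.
So the quadratic part of the equation of $\Delta$ has rank at least two, and $\Delta = (x_1x_2 = g(x_3,\dots,x_n))$ in suitable coordinates.
If $g \ne 0$, this singularity is canonical.
If $g = 0$, then $\varphi$ vanishes along $(x_1=x_2=0)$, and diagonalizing $Q_1,Q_2$ simultaneously we may assume $\alpha = (x_1,x_2)$.
The divisors with $\mult_F \Delta = a_F+1$ are then the monomial valuations in $x_1,x_2$ with coprime weights $w_1,w_2$.
The residue of $\alpha$ along such a divisor is $\pm x_1^{w_2}/x_2^{w_1}$, which is not a square.
\end{proof}

\subsection{Test classes and multiplicities}

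If $M$ is a mobile system and $N$ is a nef class on a projective threefold, then $M^2 \cdot N \ge 0$.
Following \cite{CPR}, we call $N$ a {\it test class}.
A curve on which $M$ is negative lies in its base locus, so there are only finitely many such curves.

\begin{Lem} \label{neg}
Let $M$ be a mobile system on a nonsingular projective threefold $V$, and let $C$ be a curve with $M \cdot C < 0$ and $(K_V+2M)\cdot C < -2$.
Then $\mult_C M > 1/2$ and $\mult_C M^2 > 1$.
\end{Lem}

\begin{proof}
We use subadjunction in the following form \cite[Theorems 1.1 and 1.2]{FH}: if $B \ge 0$, the pair $(V,B)$ is log canonical at the generic point of $C$, and $C$ is a log canonical center, then $(K_V+B)\cdot C \ge \deg K_{C^{\nu}} \ge -2$, where $C^\nu$ is the normalization.
Hence the log canonical threshold $\theta$ of $M$ at the generic point of $C$ satisfies $(K_V+\theta M)\cdot C \ge -2$, and so $\theta<2$.
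A mobile system which is not log canonical at a nonsingular surface point has multiplicity $>1$ and local self-intersection $>4$ \cite[Theorem 3.1]{Corti}.
Apply this to $2M$ on a general surface transversal to $C$.
\end{proof}

\subsection{Vector bundles on the plane}

Let $F$ be a rank three bundle on $\mbP^2$ with $c_1(F) = -g$ and Harder--Narasimhan slopes $\mu_1 \ge \mu_2 \ge \mu_3$, counted with rank.
Bogomolov's inequality \cite[Theorem 3.4.1]{HL}, applied to each factor, gives
\begin{equation} \label{bog}
c_2(F) \ge \mu_1\mu_2+\mu_1\mu_3+\mu_2\mu_3.
\end{equation}
Let $Q$ be a pure one-dimensional quotient of $F$ with $c_1(Q) = h \in \{1,2\}$ and $\chi(Q) \le 1-k$.
The kernel $F'$ is locally free.
Since $\operatorname{ch}_2(Q) = \chi(Q)-3h/2$, we have
\begin{equation} \label{mod}
c_1(F') = -g-h, \qquad c_2(F') \le c_2(F)+gh-k.
\end{equation}

\begin{Lem} \label{reg}
Let $G$ be a slope semistable rank two bundle on $\mbP^2$ with $c_1(G) \in \{0,1\}$.
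Then $m := c_2(G)-c_1(G) \ge 0$, and $G(m)$ is globally generated.
\end{Lem}

\begin{proof}
Semistability gives $H^0(G(-1)) = 0$ and $H^2(G(j)) = 0$ for $j \ge -2$.
So $h^1(G(-1)) = m$ by Riemann--Roch.
By the Grauert--M\"ulich theorem \cite{OSS}, the restriction of $G$ to a general line is $0$-regular.
By Mumford's argument, $h^1(G(j))$ then decreases strictly for $j \ge -1$ until it vanishes.
Thus $G$ is $m$-regular.
\end{proof}

\subsection{Two lemmas on surfaces}

The first is a variant of Zariski's lemma.

\begin{Lem} \label{surf}
Let $D$ be a normal projective surface, $H$ a nef and big divisor, $\eta$ a $\mbQ$-divisor and $\Omega = \sum \omega_i C_i$ with all $\omega_i>0$.
Put $h_i = H \cdot C_i$.
Suppose that there are $c \ge 0$ and $u_i>0$ with
\[
\eta^2 = -2c, \qquad \eta\cdot C_i = ch_i, \qquad \Omega\cdot C_i \le -u_ich_i, \qquad \sum \omega_ih_i/u_i \le 2.
\]
Then $\eta+\Psi-\eps H$ is not nef for any $\eps>0$ and any $\Psi$ supported on $\Omega$.
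\end{Lem}

\begin{proof}
Write $\Psi = \sum \lambda_i\omega_iC_i$. Then
\[
\Psi^2 = \sum \lambda_i^2\omega_i (\Omega\cdot C_i) - \sum_{i<j}(\lambda_i-\lambda_j)^2\omega_i\omega_j (C_i\cdot C_j).
\]
Hence $(\eta+\Psi)^2 \le -2c + c\sum \omega_ih_i(2\lambda_i-u_i\lambda_i^2) \le -2c+c\sum\omega_ih_i/u_i \le 0$.
But the sum of $\eps H$ and a nef class has positive square.
\end{proof}

\begin{Lem} \label{vert}
Let $D \to T$ be a dominant morphism of normal projective surfaces contracting a curve $\Lambda$ to a point $w$.
Suppose that $g,g' \in \mcO_{T,w}$ both have order $a>0$ along $\Lambda$, and that $g/g'$ is nonconstant on $\Lambda$.
Then $a\Lambda^2 \le -1$.
\end{Lem}

\begin{proof}
Near $\Lambda$, a general linear combination of $g$ and $g'$ has divisor $a\Lambda+R$, where $R \ge 0$ meets $\Lambda$ at a nonsingular point of $D$.
So $-a\Lambda^2 = R\cdot\Lambda \ge 1$.
\end{proof}

In particular, let $u,v$ be coordinates at a nonsingular point $w$, and let $D$ be locally the normalization of a divisor in $T \times \mbP^1$ containing $\Lambda = \{w\}\times\mbP^1$.
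If the linear part of its equation is $uQ_1+vQ_2$ with linearly independent binary forms $Q_1,Q_2$, then $\Lambda^2 \le -1$.

\subsection{Sarkisov links} \label{links}

Every birational map of Mori fiber spaces is a composite of Sarkisov links and isomorphisms of Mori fiber spaces \cite{HM}.
We use this in the form of \cite[Section 3 and Theorem 4.28]{BLZ}, where each link is the $2$-ray game of a rank two fibration.
This is a relative Mori dream space of relative Picard number two, all of whose small $\mbQ$-factorial modifications are terminal.

\begin{Lem} \label{link}
Suppose that a link starting from a conic bundle $\pi\colon X \to S$ is not square.
Then there is a contraction $S \to R$ with $\rho(S/R) = 1$ and $\dim R<\dim S$ such that $X/R$ is a rank two fibration and
\[
-K_X \equiv_R \pi^*A+N,
\]
where the $\mbQ$-divisors $A$ and $N$ are respectively ample and mobile over $R$.
\end{Lem}

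\begin{proof}
For dimension reasons, links of types I and II from $X/S$ are square.
So are links of types III and IV over a base birational to $S$.
This leaves types III and IV over a base $R$ as stated.
The mobile cone of $X/R$ is spanned by $\pi^*A_0$, with $A_0$ relatively ample, and a class $N_0$ defining a $K$-negative divisorial or fiber type contraction of a small modification of $X$.
Write $-K_X \equiv_R a\pi^*A_0+bN_0$.
Intersecting with a fiber of $\pi$ gives $b>0$.
A general curve contracted by the other contraction has degree zero on $N_0$ and positive degree on the transform of $\pi^*A_0$, so $a>0$.
\end{proof}

\subsection{Structure of the proof}

Theorem \ref{sharp} is proved in Section \ref{sec:ex}.
We prove Theorem \ref{main} for every conic bundle satisfying Condition \ref{cond}, which suffices by Lemma \ref{condholds}.
Put
\[
d = \deg\Delta, \qquad t = n-2, \qquad \delta = 4n+4-d, \qquad \gamma = t+3-\delta.
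\]
Then $\delta \le 3$, $\gamma \ge t$ and $\gamma \ge 1$.
In Section \ref{sec:red} we show that a non-square map produces, over a general plane, the following situation.

\begin{Setup} \label{setup}
$E$ is a rank three bundle on $\mbP^2$, and $Y \subset \mbP(E)$ is a nonsingular flat family of conics, with discriminant of degree $d$ and without rational sections.
The tautological class $L$ satisfies $K_Y = -L+tH$.
There is a mobile system $M \equiv L-\eps H$ with $\eps>0$ such that $\mult_C M \le 1$ for every curve $C \subset Y$.
\end{Setup}

\begin{Prop} \label{key}
In Setting \ref{setup} we have $\delta = 3$, and there is an exact sequence
\[
0 \to T_{\mbP^2}(-1) \to E \to \mcO(-\gamma-1) \to 0.
\]
\end{Prop}

This is proved in Section \ref{sec:plane}.
In Section \ref{sec:last} we exclude this bundle for $n \ge 3$, which proves Theorem \ref{main}.

Nonrationality in Corollary \ref{cor} follows at once.
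Every birational automorphism of $X$ covers a Cremona transformation preserving $\alpha$.
Resolve the latter by $\tilde S$, and let $\tilde\Delta$ be the ramification divisor of $\alpha$ on $\tilde S$.
By Condition \ref{cond}, the mobile part of $|K_{\tilde S}+\tilde\Delta|$ is the pullback of $|\mcO(d-n-1)|$ under either projection.
So the transformation is linear.
Since a conic is determined by its Brauer class, the corollary follows.

\section{Examples of non-square maps} \label{sec:ex}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $X$ be the double cover of $\mbP^1\times\mbP^n$ branched along a nonsingular divisor $(ay_0^2+2by_0y_1+cy_1^2 = 0)$ of bidegree $(2,2n)$.
It has Picard number two by the Lefschetz theorem, and $-K_X$ is the pullback of $\mcO(1,1)$.
So both projections are Mori fiber spaces.
The one to $\mbP^n$ is a standard conic bundle, and its discriminant $(b^2 = ac)$ has degree $4n$.
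\end{proof}

\begin{Rem} \label{plane}
Let $E = T_{\mbP^2}(-1)\oplus\mcO(-1)$ and let $Y \in |2L+3H|$ be general on $\mbP(E)$.
This is a standard conic bundle over $\mbP^2$ with $d = 9$.
The sections of $T_{\mbP^2}(-1)$ define a rational map from $Y$ to the dual plane.
Its fiber over a general line is the genus one double cover $(fz^2+Az+B = 0)$ of that line, where $f,A,B$ have degrees $1,2,3$ and $f$ is a fixed linear form on $\mbP^2$.
The two points $z = \infty$ and $z = -B/A$ over $(f=0)$ give two sections.
Translation by their difference is a birational automorphism of $Y$.
If it were square, it would cover a map preserving every line, that is, the identity.
But a nonzero translation is not a deck transformation of a double cover of $\mbP^1$.
Thus Theorem \ref{main} fails for $n = 2$.
\end{Rem}

\section{Reduction to a plane section} \label{sec:red}

Assume that the given conic bundle is not birationally superrigid.
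Factor a non-square map into links, and let $\pi\colon X \to S$ now denote the source of the first non-square link.
It has the same generic fiber as the given bundle, via a birational map $\mbP^n \ratmap S$.
We take $R$, $A$ and $N$ from Lemma \ref{link}.

\begin{Lem}
$R$ is a point, and $\mbP^n \ratmap S$ is an isomorphism.
\end{Lem}

\begin{proof}
Let $\Gamma$ be a general complete intersection curve in a general fiber of $S \to R$.
It avoids any given subset of codimension two in $S$.
The base locus of $N$ meets the surface $\pi^{-1}(\Gamma)$ in a finite set, so $N$ is nef there.
Hence
\[
-(4K_S+\Delta_S)\cdot\Gamma = K_X^2\cdot\pi^{-1}(\Gamma) \ge 4A\cdot\Gamma>0,
\]
where $\Delta_S$ is the discriminant of $\pi$.
Lift $\Gamma$ to a common resolution $\tilde S$ of $S$ and $\mbP^n$, and write $K_{\tilde S} = -(n+1)H+J$ with $J \ge 0$.
By Condition \ref{cond}, the divisor $K_{\tilde S}+\tilde\Delta-(d-n-1)H$ is effective.
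As $d-n-1 \ge 3n$, we get
\[
0>(4K_{\tilde S}+\tilde\Delta)\cdot\Gamma \ge (3K_{\tilde S}+3nH)\cdot\Gamma = 3(J-H)\cdot\Gamma.
\]

Let $B \subset \mbP^n$ be a prime divisor of degree $b$, with strict transform $\tilde B$.
The multiplicities of $B/b$ are at most one, so $(\mbP^n,B/b)$ is canonical.
Therefore $\tilde B\cdot\Gamma \ge b(H-J)\cdot\Gamma>0$.
It follows that no divisor of $\mbP^n$ is pulled back from $R$, and none is contracted on $S$.
Thus $R$ is a point and $S \ratmap \mbP^n$ is a birational contraction.
Both varieties are $\mbQ$-factorial of Picard number one, so it is an isomorphism.
\end{proof}

\begin{Lem} \label{mob}
For some $\eps>0$ there is a mobile system $M \equiv -K_X-\eps H$ with multiplicity at most one along every subvariety of codimension two.
\end{Lem}

\begin{proof}
The class $-K_X$ is mobile, so it is semiample on a small modification $X^-$, which is terminal.
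Let $M_0 \equiv -K_X$ be the transform of a free system on $X^-$.
For $Z \subset X$ of codimension two, $1-\mult_Z M_0$ is the discrepancy over $X^-$ of the blowup of $Z$.
So $\mult_Z M_0<1$.
Take $M = (1-\theta)M_0+\theta N$ with $0<\theta\ll 1$.
Only finitely many $Z$ have to be considered.
\end{proof}

Let $\mathcal E$ be the reflexive hull of $\pi_*\mcO_X(-K_X)$.

\begin{Lem} \label{smooth}
Outside a subset of codimension at least three in $\mbP^n$, the variety $X$ is a nonsingular flat family of conics in $\mbP(\mathcal E)$.
\end{Lem}

\begin{proof}
This holds outside codimension two.
The sheaf $\mathcal E$ is locally free outside codimension three, and the quadratic form $q$ defining $X$ extends to this locus.
It defines a hypersurface $X' \subset \mbP(\mathcal E)$, and $\det q$ is a reduced equation of $\Delta$.

Consider a point of codimension two.
If $\Delta$ is empty or nonsingular there, then $X'$ is nonsingular and flat over it.
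Otherwise $\Delta$ has a node, so $q \ne 0$ there, and by Condition \ref{cond} the class $\alpha$ is ramified along the blowup of the node.
If $q$ had rank two, then $\alpha = (u,\det q)$ for a unit $u$, and that residue would be $u^2$.
So $q$ has rank one, say $q = y_0^2+x_1Q_1+x_2Q_2$.
The binary forms $Q_1,Q_2$ have no common zero at the point, since the quadratic part of $\det q$ is not a square.
Thus $X'$ is nonsingular over it.

After removing a subset of codimension three from the base, $X$ and $X'$ are normal, are isomorphic in codimension one, and have relatively ample anticanonical classes.
Hence they are isomorphic.
\end{proof}

Let $Y$ be the preimage of a general plane, and restrict $\mathcal E$, $-K_X$ and $M$.
By Bertini's theorem, the preimage in $Y$ of each component of the discriminant curve is irreducible.
So every divisor on $Y$ has even degree on the fibers, and $Y$ has no rational section.
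We are in Setting \ref{setup}.

\section{Exclusion of bundles on the plane} \label{sec:plane}

The aim of this section is to prove Proposition \ref{key}.

\subsection{Numerical constraints}

By adjunction and the formula for the degree of the discriminant, $c_1(E) = -\gamma$ and $Y$ is defined by a section $q$ of $(\Sym^2E)(\delta+2\gamma)$.
With $c_2 = c_2(E)$, we have on $Y$
\[
L\cdot H^2 = 2, \qquad L^2\cdot H = \delta, \qquad L^3 = -2c_2-\gamma\delta.
\]
In particular $M^2\cdot H = \delta-4\eps \ge 0$, so $1 \le \delta \le 3$.

A subsheaf $\mcO(j) \subset E$ gives a divisor $D \in |L-jH|$, and $0 \le M\cdot D\cdot H = \delta-2j-2\eps$.
So $j \le 1$, with equality only if $\delta = 3$.

Let $G \subset E$ be saturated of rank two and degree $x$.
Then $E/G = \mcI_W(-\gamma-x)$ for a finite scheme $W$, and $q$ maps to
\begin{equation} \label{f}
f \in H^0(\mcI_W^2(\delta-2x)).
\end{equation}
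We have $f \ne 0$ because $Y$ has no rational section.
So $x \le 1$, with equality only if $\delta \ge 2$ and $W = \emptyset$.

Let $s \ge 0$ be the least number such that $L+sH$ is nef.
If $s>0$, then $s = k/h$ for a base curve $C$ of $M$ with $L\cdot C = -k$ and $H\cdot C = h>0$.
The test class $L+sH$ gives $L^3+s\delta \ge 2\eps(\delta+2s)-2\eps^2>0$, that is,
\begin{equation} \label{test}
\delta(s-\gamma)>2c_2.
\end{equation}
If $h \le 2$, let $E' \subset E$ be the sheaf of sections of $L$ vanishing on $C$.
Since $L$ is relatively very ample, $E/E'$ has finite colength in the direct image of $L|_{C^\nu}$.
So \eqref{mod} gives
\begin{equation} \label{E'}
c_1(E') = -\gamma-h, \qquad c_2(E') \le c_2+\gamma h-k.
\end{equation}

\subsection{Bundles without subsheaves of positive degree}

In this subsection we assume that all slopes of $E$ are $\le 0$.
By \eqref{bog}, every locally free subsheaf of rank three has $c_2 \ge 0$.

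\begin{Lem} \label{findG}
We have $\delta = 3$, and $E$ has a saturated semistable subsheaf $G$ of rank two with $c_1(G) = 0$ and $c_2(G) \le \gamma$.
\end{Lem}

\begin{proof}
By \eqref{test} we have $s>\gamma$, so $k \ge \gamma h+1 \ge th+1$.
Suppose that $k \ge th+2$.
Then $(K_Y+2M)\cdot C<-2$, so Lemma \ref{neg} gives $h<M^2\cdot H<3$.
Now \eqref{E'} gives $c_2 \ge h(s-\gamma)$, and \eqref{test} gives $\delta>2h$.
Suppose instead that $k = th+1$.
Then $\gamma = t$, and \eqref{test} reads $3/h>2c_2$.
In both cases $\delta = 3$ and $\gamma = t$, and either $c_2 = 0$ or $h = 1$.

We claim that $E$ has a locally free subsheaf $F$ of rank three and degree $-g<0$ such that
\begin{equation} \label{small}
c_2(F) = 0 \quad\text{or}\quad c_2(F) \le \min\{g-2,\gamma\}.
\end{equation}
If $c_2 = 0$, take $F = E$.
Let $h = 1$.
By \eqref{test} and \eqref{E'} we have $2c_2(E')<k-\gamma$.
If $c_2(E') \le \gamma-1$, take $F = E'$.
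Otherwise $k \ge 3\gamma+1$.
The curve $C$ is a section over a line $\ell$.
Its conormal bundle is $\mcO(a)\oplus\mcO(b)$ with $a \le b$ and $a+b = k+\gamma+2$.
The leading term along $C$ of a member of $M$ shows that $b\mult_CM \ge k+\eps$.
As $\mult_CM \le 1$, we get $a \le \gamma+1$.
Taking differentials along $C$ gives a nonzero map $E' \to \mcO_\ell(a-k)$.
By \eqref{mod}, its kernel $F$ has $g = \gamma+2$ and
\[
c_2(F) \le c_2(E')+2\gamma+2-k<(3\gamma+4-k)/2 \le 3/2.
\]
Since $\gamma \ge 1$, the claim follows.

The slopes of $F$ are $(0,0,-g)$.
If $c_2(F) = 0$, this is immediate from \eqref{bog}.
Otherwise $g \ge 3$, so $|\mu_3| \ge 1$, and \eqref{bog} gives $|\mu_3|(g-|\mu_3|) \le g-2$.
Hence $|\mu_3|>g-1$, so the last factor has rank one and $\mu_3 = -g$.
The maximal destabilizing subsheaf $G$ of $F$ is locally free with $c_2(G) \le c_2(F) \le \gamma$.
It is saturated in $E$ because its degree is maximal.
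\end{proof}

\begin{Lem} \label{case1}
The assumption of this subsection is impossible.
\end{Lem}

\begin{proof}
Put $c = c_2(G)$.
The sections of $G(c)$ generate it by Lemma \ref{reg}.
They define a subsystem of $|L+cH|$ with base scheme $Y\cap\mbP(\mcI_W)$, which lies over the cubic $(f=0)$ of \eqref{f}.
Let $D$ be a general member.
The corresponding section of $G(c)$ has no zeros on the cubic.
So the base scheme is a Cartier divisor $\Omega_0$ on $D$, and $\eta := L|_D-\Omega_0$ is the pullback of the tautological class of $\mbP(G)$.
We have $\eta^2 = -2c$ and $H\cdot\Omega_0 = 3$.
Moreover $\eta \equiv cH$ on each component of $\Omega_0$.

The surface $D$ is nonsingular off $\Omega_0$ by Bertini's theorem.
It is also nonsingular at the generic points of the horizontal components of $\Omega_0$, because there $\mbP(\mcI_W)$ is a nonsingular surface and $Y$ is a nonsingular threefold.
Any other component is a line $\Lambda_w$ in the fiber over a point $w \in W$.

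\smallskip
{\it Claim.} $D$ is generically nonsingular along $\Lambda_w$, and there is $a_w>0$ such that $a_w\Lambda_w^2 \le -1$ and $\mcI_W$ vanishes to order at least $a_w$ along $\Lambda_w \subset D$.

Since $f \in \mcI_W^2$ is a cubic, $\mcI_W = (v,u^r)$ in suitable coordinates at $w$.
Choose a local basis $y_0,y_1,y_2$ of $E$ mapping to $0,v,u^r$.
Then $G$ is generated by $y_0$ and $\psi = u^ry_1-vy_2$.
Write $q = y_0m+\varphi(y_1,y_2)$ with $m$ linear in the $y_i$.
The form $\varphi$ vanishes at $w$, and we write its linear part as $uQ_1+vQ_2$.
Let $m_0$ be the restriction of $m$ to $\Lambda_w$.
As $Y$ is nonsingular, $Q_1,Q_2,m_0$ have no common zero.
The surface $D$ is given by $y_0 = \theta\psi$, where $\theta$ is a function with general value $\theta_0$ at $w$.
So $D$ is locally the divisor in $\mbP^2\times\mbP^1$ defined by
\[
\varphi+\theta\psi\, m(\theta\psi,y_1,y_2) = 0.
\]
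The coefficients of $u$ and $v$ in the linear part of this equation are $Q_1$ and $Q_2-\theta_0y_2m_0$ if $r \ge 2$.
If $r = 1$, the first is replaced by $Q_1+\theta_0y_1m_0$.
When they are independent, we take $a_w = 1$ by Lemma \ref{vert}.

Suppose that they are dependent for general $\theta_0$.
Then $m_0 \ne 0$ and $r \ge 2$.
The forms $Q_1$ and $Q_2$ are not both multiples of $y_2m_0$, so $Q_1 = 0$ and $Q_2$ is coprime to $m_0$.
Let $u^aP(y_1,y_2)$ be the leading term of the equation modulo $v$.
The coefficient of $u^r$ has the form $P_0+\theta_0y_1m_0$ with $P_0$ independent of $\theta$, so $a \le r$.
Along $\Lambda_w$ the functions $u$ and $v$ have orders $1$ and $a$, and
\[
v/u^a = -P/(Q_2-\theta_0y_2m_0) \quad\text{on } \Lambda_w.
\]
This is nonconstant for general $\theta_0$.
Indeed, $P$ is independent of $\theta$ if $a<r$, and if $a = r$ the ratio tends to $y_1/y_2$ as $\theta_0 \to \infty$.
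By Lemma \ref{vert} we may take $a_w = a$.
This proves the claim.

\smallskip
In particular $D$ is normal.
Put $\Omega = \Omega_0+\sum a_w\Lambda_w$.
Since $\Omega_0\cdot\Lambda_w = 1$, we have $\Omega\cdot\Lambda_w \le 0$.
Let $C_i$ be a horizontal component with $H\cdot C_i = h_i$, and let $n_i$ be the colength of the ideal generated by $\mcI_W$ on its normalization.
Then $L\cdot C_i = -\gamma h_i-n_i$.
Intersecting $C_i$ with the divisor of a general local section of $\mcI_W$ gives $\sum a_w\Lambda_w\cdot C_i \le n_i$.
Therefore
\[
\Omega\cdot C_i \le -(\gamma+c)h_i \le -2ch_i,
\]
and Lemma \ref{surf} applies with all $u_i = 2$.
But the fixed part of $M|_D$ is supported on $\Omega$, since $D$ is general.
So its mobile part is a nef class of the form $\eta+\Psi-\eps H$ with $\Psi$ supported on $\Omega$.
This is a contradiction.
\end{proof}

\subsection{Bundles with a positive subsheaf of rank one}

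\begin{Lem} \label{case2}
$E$ does not contain $\mcO(1)$.
\end{Lem}

\begin{proof}
Otherwise $\delta = 3$, $\gamma = t$, and there is $D \in |L-H|$.
The inequality $M\cdot D\cdot(L+sH) \ge 0$ gives $L^3+s-3>0$, that is,
\begin{equation} \label{test2}
s>3+3\gamma+2c_2.
\end{equation}
A locally free subsheaf of rank three and degree $-g$ has $\mu_1 \le 1$ and $\mu_1+\mu_2 \le 1$.
By \eqref{bog}, its second Chern class is at least $-g-1$.
Thus $c_2 \ge -\gamma-1$ and $s>\gamma+1$.
So $k \ge th+2$, and $\mult_CM>1/2$ by Lemma \ref{neg}.
As $D\cdot C<0$, the curve $C$ lies in $D$, and $M\cdot D\cdot H<1$ forces $h = 1$.
Now \eqref{E'} gives $c_2+\gamma-k \ge -\gamma-2$.
Substituting in \eqref{test2}, we obtain $s = k<\gamma+1$, a contradiction.
\end{proof}

\subsection{Bundles with a positive subsheaf of rank two}

By Lemmas \ref{case1} and \ref{case2}, there is an exact sequence $0 \to G \to E \to \mcO(-\gamma-1) \to 0$ in which $G$ is stable of degree one.
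Let $\xi$ be the tautological class of $\mbP(G)$.

If $\delta = 2$, then $f$ is a nonzero constant.
So $Y \to \mbP(G)$ is a double cover and $L = \xi$.
Then $L^3 = 2(1-c_2(G))$, while $s \le c_2(G)-1$ by Lemma \ref{reg}.
This contradicts $L^3+2s>0$.

Hence $\delta = 3$, and $f$ defines a line $\ell_0$.
Let $\tilde Y \to Y$ be the blowup of the curve $\Gamma = Y\cap\mbP(E/G)$, which is a section over $\ell_0$, and let $\Theta$ be the exceptional divisor.
The projection gives a morphism $\rho\colon\tilde Y \to \mbP(G)$ of degree two.
Locally over $\mbP(G)$ we have
\begin{equation} \label{loc}
\tilde Y = (fz_0^2+Az_0z_1+Bz_1^2 = 0) \subset \mbP(G)\times\mbP^1, \qquad \Theta = (z_1 = 0),
\end{equation}
for some functions $A$ and $B$.
Thus $\rho$ maps $\Theta$ isomorphically onto $\mbP(G|_{\ell_0})$, and
\[
L = \xi+\Theta, \qquad L|_\Theta \equiv -(\gamma+1)H.
\]
The strict transform of $M$ is $\tilde M \equiv \xi+\lambda\Theta-\eps H$, where $\lambda = 1-\mult_\Gamma M \le 1$.
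The next lemma completes the proof of Proposition \ref{key}.

\begin{Lem}
$G \cong T_{\mbP^2}(-1)$.
\end{Lem}

\begin{proof}
By Van de Ven's theorem \cite[Chapter I, Section 3 and Chapter II, Section 2]{OSS}, a uniform rank two bundle on $\mbP^2$ splits or is a twist of the tangent bundle.
Assume that $G$ is not uniform.
Then it has a quotient of negative degree on some line.
So the least number $e$ such that $\xi+eH$ is nef satisfies $e \ge 1$.

\smallskip
{\it Step 1: the number $e$ is attained on a line.}
The system $M' = \frac12\rho_*\tilde M \equiv \xi+\tau H$ is mobile, and $\tau = \lambda/2-\eps<1/2$.
So $e$ is attained on a curve $C_0$ with $M'\cdot C_0<0$.
We have $K_{\mbP(G)}+2M' \equiv (2\tau-2)H$.
If $H\cdot C_0 \ge 2$, Lemma \ref{neg} gives $2<M'^2\cdot H = 1+2\tau$, which is false.
Thus $C_0$ corresponds to a quotient $G \to \mcO_\ell(-e)$ on a line $\ell$.
The kernel $F$ is semistable of degree zero, and $c := c_2(F) = c_2(G)-1-e \ge 0$.

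The test class $\xi+eH$ on $\tilde Y$ gives
\[
0<(\tilde M+\eps H)^2\cdot(\xi+eH) = -2c+2\lambda(e+1)-\lambda^2(e+\gamma+2).
\]
Since $\gamma \ge 1$, we get $2c<(e+1)^2/(e+3) \le e$.
In particular
\begin{equation} \label{ec}
e \ge c+1.
\end{equation}

{\it Step 2: a test surface.}
By Lemma \ref{reg}, the sections of $F(c)$ define a subsystem of $|\xi+cH|$ with base scheme $C_0$.
A general member $T$ is nonsingular, and its tangent plane at a given point of $C_0$ is general among those containing the tangent line of $C_0$.
We have
\[
T\cap\mbP(G|_\ell) = C_0+\sum_{j=1}^{e+c+1}Z_j,
\]
where the $Z_j$ are distinct fibers avoiding any given finite set.
Hence $C_0^2 = -e-c$ on $T$.
The class $\xi|_T-C_0$ is the pullback of the tautological class of $\mbP(F)$.
It has square $-c$, and it agrees with $cH$ on all curves over $\ell\cup\ell_0$.

No divisor is mapped into $C_0$ by $\rho$.
Indeed, a divisor is contracted only if $\ell_0$ lies in the discriminant, and its image is then an irreducible bisection over $\ell_0$.
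Let $D$ be the normalization of $\rho^{-1}(T)$, and put
\[
\eta = \rho^*(\xi|_T-C_0), \qquad \Phi = \rho^*C_0, \qquad \Theta_D = \Theta|_D.
\]
Then $\eta^2 = -2c$.
The mobile part of $\tilde M|_D$ is a nef class $\eta+\Psi-\eps H$ with $\Psi$ supported on $\Phi+\Theta_D$.
It remains to find $\Omega$ with this support satisfying the hypotheses of Lemma \ref{surf}.
Note that $\Phi\cdot C_i = -(e+c)h_i$ for every component $C_i$ of $\Phi$, and $H\cdot\Phi = 2$.
Also, $\Theta\cap\rho^{-1}(T) \cong T\cap\mbP(G|_{\ell_0})$ is a reduced Cartier divisor, so $\rho^{-1}(T)$ is generically nonsingular along it.

\smallskip
{\it Step 3: the case $\ell = \ell_0$.}
Here $\Theta_D = C'_0+\sum Z'_j$, where $C'_0$ and $Z'_j$ map birationally onto $C_0$ and $Z_j$.
Among the components of $\Phi$, only $C'_0$ meets $Z'_j$, because the others meet $\Theta$ in a finite set independent of $T$.
Put $p_j = C'_0\cdot Z'_j$.
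Then $0 \le p_j \le \Phi\cdot Z'_j = 1$, and $\Theta\cdot Z'_j = -1$ gives $(Z'_j)^2 = -1-p_j$.
Set
\[
\Omega = \Phi+\sum Z'_j/(1+p_j).
\]
Then $\Omega\cdot Z'_j = 0$, and by \eqref{ec}
\[
\Omega\cdot C'_0 \le -(e+c)+(e+c+1)/2 \le -c.
\]
On the other components $\Omega$ agrees with $\Phi$.
So Lemma \ref{surf} applies with all $u_i = 1$.

\smallskip
{\it Step 4: the case $\ell \ne \ell_0$.}
Here $\Theta_D$ is irreducible, and
\[
H\cdot\Theta_D = 1, \qquad \Phi\cdot\Theta_D = 1, \qquad \Theta_D^2 = -c-\gamma-2.
\]
If $\rho$ contracts no component of $\Phi$, set $\Omega = \Phi+\Theta_D$.

Otherwise it contracts exactly one component $\Lambda$, the fiber over the point of $C_0$ lying above $\ell\cap\ell_0$.
As $\tilde Y$ is nonsingular, the differentials of $f,A,B$ in \eqref{loc} span a space of dimension at least two at this point.
Their common kernel does not contain the tangent line of $C_0$, on which $df \ne 0$.
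So they span the cotangent space of the general $T$, and $\Lambda^2 \le -1$ by Lemma \ref{vert}.
Set $b = -1/\Lambda^2 \le 1$ and $\Omega = \Phi+\Theta_D+b\Lambda$.
Since $\Theta_D\cdot\Lambda = 1$, we have $\Omega\cdot\Lambda = 0$.
Moreover $\Lambda$ has multiplicity one in $\Phi$, and $\Theta_D$ meets no other component $C_i$ of $\Phi$.
From $\Phi\cdot\Lambda = 0$ we get $b\Lambda\cdot C_i \le 1$.

In both situations $\Omega\cdot\Theta_D \le -c$.
By \eqref{ec}, every horizontal component $C_i$ of $\Phi$ satisfies
\[
\Omega\cdot C_i \le -(e+c)h_i+1 \le -2ch_i.
\]
So Lemma \ref{surf} applies, with $u_i = 1$ for $\Theta_D$ and $u_i = 2$ for the other components.
This is the desired contradiction.
\end{proof}

\section{Exclusion of the remaining bundle} \label{sec:last}

We return to the conic bundle $X \to \mbP^n$ of Section \ref{sec:red}.
As $n \ge 3$, we can restrict it to a general $\mbP^3$.
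We keep the notation $\mathcal E$ for the restricted reflexive sheaf.
Lemma \ref{smooth} holds over the complement $U$ of a finite subset of $\mbP^3$.
On a general plane, $\mathcal E$ restricts to a bundle $E$ as in Proposition \ref{key}.

\begin{Lem} \label{split}
We have $\mathcal E \cong \mcG\oplus\mcO(-\gamma-1)$, where $\mcG$ is the cokernel of a map $(x_0,x_1,x_2)\colon\mcO(-1) \to \mcO^3$ given by independent linear forms.
\end{Lem}

\begin{proof}
We have $H^1(E^\vee(j)) = 0$ for $j \le -2$, and $H^1(\mathcal E^\vee(j)) = 0$ for $j \ll 0$ by reflexivity.
So $H^1(\mathcal E^\vee(-\gamma-2)) = 0$, and the map $E \to \mcO(-\gamma-1)$ extends to $\mathcal E$.
Its kernel $\mcG$ is reflexive of rank two and restricts to $T_{\mbP^2}(-1)$.

The restriction sequences give $H^i(\mcG(-2)) = 0$ for $i \ne 1$, and $H^3(\mcG(-3)) = 0$.
By Riemann--Roch, $h^1(\mcG(-2)) = (1-c_3(\mcG))/2$.
A reflexive sheaf of rank two on $\mbP^3$ has $c_3 \ge 0$ \cite[Proposition 2.6]{Har}, so this number is zero.
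Hence $H^1(\mcG(-1)) = 0$, and $\mcG$ is $0$-regular with $h^0(\mcG) = 3$.
The kernel of $\mcO^3 \to \mcG$ is reflexive of rank one, so it is $\mcO(-1)$.
The three linear forms have no common zero on a general plane, so they vanish at a single point $o$.

Shrink $U$ so that $o \notin U$ and $\mathcal E \to \mcO(-\gamma-1)$ is surjective on $U$.
The extension class lies in $H^1(U,\mcG(\gamma+1))$, which injects into $H^2_o(\mcG) \cong \mbC$.
If it were nonzero, then near $o$ the extension would be the Koszul sequence $0 \to \mcG \to \mcO^3 \to \mfm_o \to 0$.
The image $f$ of $q$ would then lie in $\mfm_o^2$.
This is impossible for a nonzero linear form.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
By Lemma \ref{split}, over $U$ the variety $X$ is defined in $\mbP(\mcO^3\oplus\mcO(-\gamma-1))$ by
\[
x_0y_0+x_1y_1+x_2y_2 = 0, \qquad q(x;y,z) = 0.
\]
Here $q$ is a quadratic form in $y_0,y_1,y_2,z$.
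Its coefficients can be taken to be homogeneous polynomials on $\mbP^3$, because $H^1(U,\mcO(j)) = 0$ for all $j$.
The discriminant is the determinant of the matrix of $q$ bordered by $(x_0,x_1,x_2,0)$.
It is quadratic in the border and cubic in the coefficients of $q$.
If all these coefficients vanished at $o$, the discriminant would have multiplicity at least five there, contradicting log canonicity.
So $q(o;y,z)$ is not identically zero.

Choose a general $y \in \mbC^3$ and a general form $g$ of degree $\gamma+1$ on $\mbP^3$.
The plane curve
\[
C = (x_0y_0+x_1y_1+x_2y_2 = q(x;y,g(x)) = 0) \subset \mbP^3
\]
misses $o$, and its plane misses the other points outside $U$.
So $C$ lifts to $X$ by $x \mapsto (y:g(x))$.
On the lift $-K_X$ is trivial, and thus $M\cdot C = -\eps H\cdot C<0$.
As $y$ and $g$ vary, these curves cover a dense subset of the preimage of $\mbP^3$.
This contradicts the effectivity of $M$.
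Hence there is no non-square link, and the theorem is proved.
\end{proof}

\end{document}
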